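\documentclass[twocolumn,aps,nofootinbib,pre]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\ww}{\widetilde}
\newcommand{\tr}{{\rm Tr}}

\begin{document}

\title{Closeness of the reduced density matrix of a strongly coupled small system to the mean-force Gibbs state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A small quantum system is coupled locally, with arbitrary strength, to a lattice of $N$ sites with a finite correlation length, and the whole is described by a microcanonical ensemble.
We bound the distance between the reduced density matrix (RDM) of the small system and the mean-force Gibbs state.
If the local dynamics of the lattice has no revival up to a time $T$, which may be nearly as large as its linear size, the distance at the matching temperature is at most of order $1/[T\min(\Delta,\beta^{-1})]+{\rm polylog}(N)/N$.
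Here $\Delta$ is the width of the energy shell and $\beta$ the inverse temperature.
No spatial average, translation invariance, eigenstate thermalization, or hypothesis on the density of states is used.
A translation-invariant lattice is shown to bring every small system to the mean-force Gibbs state if and only if its dynamics is not exactly periodic.
For chains with an absolutely continuous component in a local spectral function, the distance is ${\rm polylog}(N)/N$ at every positive temperature, and shells almost as narrow as $1/N$ still give convergence.
The main tool is a local limit theorem for the energy of noncommuting lattice Hamiltonians, proved with the help of detailed-balance generators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Suppose that an isolated quantum system is described by a microcanonical (MC) ensemble.
One expects the reduced density matrix (RDM) $\rho^S$ of a small part $S$ to be thermal.
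If the interaction $H^I$ with the environment is negligible and the environmental density of states is locally exponential, level counting gives the Gibbs state of $S$, and typicality extends this to most pure states of the shell \cite{GLTZ,PSW}.
At finite coupling the expected answer is the mean-force Gibbs state $\rho^S_\beta$, that is, the RDM of the canonical state of the total system \cite{TMCA}.
Two lines of work bear on this expectation.

The first compares the coupled system with the uncoupled one.
Riera, Gogolin, and Eisert \cite{RGE} bounded the change of the RDM by about $4\sqrt{\|H^I\|/\Delta}$ for a shell of width $\Delta$ and a flat density of states.
For an exponential density their bound is small when $\beta\|H^I\|\ll1$.
Wang \cite{Wang} estimated the change of the diagonal elements by $2w_M/\Delta+\epsilon$, where $w_M$ is the width that holds all but a fraction $\epsilon$ of an eigenfunction in the uncoupled basis, and gave an identity for the off-diagonal elements.
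Assuming narrow eigenfunctions and the eigenstate thermalization hypothesis (ETH), he argued that a chaotic environment usually produces the Gibbs state of a renormalized self-Hamiltonian.
These results allow very general environments.
However, they take the regularity of the density of states as an input, and they do not establish an error that vanishes for a large environment at fixed coupling.

The second line concerns the equivalence of ensembles on lattices \cite{MAMW,BC,Tasaki,KS,DP}, where no weak coupling is needed.
For $N$ sites and exponentially decaying correlations, Kuwahara and Saito \cite{KS} obtained the error $N^{-1/2}$ up to logarithms.
These theorems control averages over all positions in the lattice.
They give the state at one position if the total Hamiltonian is translation invariant, which a system coupled to an environment is not.
This restriction is essential, since under the same hypotheses the conclusion can be false for one given site (Sec.~\ref{sect-criterion}).

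The difficulty is one of energy resolution.
Because the density of states grows like $e^{\beta E}$, a shell of any width is dominated by the levels within about $1/\beta$ of its upper edge.
Their canonical probability is of order $N^{-1/2}$.
The recent Berry--Esseen theorem for quantum lattices \cite{CBGAS} has the error $N^{-1/2}(\ln N)^{2D}$ in $D$ dimensions, and so does not resolve these levels.
What is needed is a local limit theorem.
For classical Gibbs fields, Dobrushin and Tirozzi \cite{DT} obtained one by fixing the spins outside a sparse set, which makes the remaining spins independent.
Such conditioning is not available when the terms of the Hamiltonian do not commute.

\subsection{Problems to be studied and organization of the paper}

We prove a quantum local limit theorem and use it to compare $\rho^S$ directly with $\rho^S_\beta$.
The hypotheses concern the environment alone.
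Its correlations must decay exponentially, and its local observables must not revive up to a time $T$.
The main result, Theorem 1, gives at the matching temperature
\begin{equation}
\|\rho^S-\rho^S_\beta\|_1\le\frac{C_0\,\beta}{T(1-e^{-\beta\Delta})}+C\frac{(\ln N)^{6D+4}}{N},
\end{equation}
with a numerical constant $C_0$.
The coupling strength enters the right-hand side only through $C$.

Three consequences are drawn.
(i) For translation-invariant environments the revival condition can be replaced by an exact criterion: every small system reaches $\rho^S_\beta$ if and only if the environmental dynamics is not periodic.
(ii) For a large class of chains the error is $N^{-1}$ up to logarithms, at all temperatures and couplings.
(iii) The renormalized Gibbs state of Ref.~\cite{Wang} is recovered with an explicit error of second order in the coupling, without ETH.

Several tools are borrowed.
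The route from a local limit theorem to the equivalence of ensembles, and the use of a sparse set of sites, follow Ref.~\cite{DT}.
At short times we use Tikhomirov's differential equation \cite{Tikh}, as does Ref.~\cite{CBGAS}.
The detailed-balance generators were invented for Gibbs sampling \cite{CKG,DLL}.
The new step is to use these generators in place of classical conditioning, in order to bound the characteristic function of the energy far beyond its Gaussian regime.

Section \ref{sect-setup} fixes the setting.
Characteristic functions are estimated in Sec.~\ref{sect-char}, and the main bound is derived in Sec.~\ref{sect-main}.
The three consequences occupy Sec.~\ref{sect-appl}.
Typical states are treated in Sec.~\ref{sect-typ}, and Sec.~\ref{sect-concl} concludes.

\section{The setup}\label{sect-setup}

\subsection{Hamiltonians, energy shell, and RDMs}

The environment $\E$ lives on the torus $(\mathbb Z/L\mathbb Z)^D$, with $N=L^D$ sites and a fixed number of qubits per site.
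Distances are measured in the maximum norm, and $\Lambda_x(r)$ is the ball of radius $r$ around $x$.
The total Hamiltonian is
\begin{equation}
H=H^S+H^I+H^\E,\qquad H^\E=\sum_xh_x ,
\end{equation}
where $h_x$ acts in $\Lambda_x(r_0)$ and $\|h_x\|\le1$.
The terms may depend on $x$, so open boundaries are included.
The system $S$ has any finite dimension $d_S$ and is counted as part of site $0$.
The interaction acts in $\Lambda_0(r_0)$, and $\|H^S\|+\|H^I\|\le J$ with $J$ arbitrary but fixed.
Degeneracies are allowed.
We write $H|n\ra=E_n|n\ra$ and $A(t)=e^{itH}Ae^{-itH}$.

Fix $0<\beta<\infty$.
The canonical state $\rho_\beta=e^{-\beta H}/Z$ has eigenvalues $p_n$ and expectation $\la\cdot\ra$.
We put
\begin{equation}
U=\la H\ra,\quad\sigma^2=\la(H-U)^2\ra,\quad\rho^S_\beta=\tr_\E\rho_\beta .
\end{equation}
The energy shell $\Gamma=[E-\Delta,E]$ contains $d_\Gamma$ levels, and the MC RDM is
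\begin{equation}
\rho^S=\frac1{d_\Gamma}\sum_{E_n\in\Gamma}\tr_\E|n\ra\la n| .
\end{equation}
The width will enter through
\begin{equation}
\Delta_\beta=(1-e^{-\beta\Delta})/\beta ,
\end{equation}
which lies between $\frac12\min(\Delta,\beta^{-1})$ and $\min(\Delta,\beta^{-1})$.

Throughout, $\ell=\ln N$.
The positive constants $C,c$ may change from line to line.
They, and the size beyond which $N$ is called large, depend only on $D,r_0,J,\beta$ and on the constants $z,\xi,\kappa$ introduced next.

\subsection{Two conditions on the environment}

Let $\la\cdot\ra_\E$ and $A^\E(t)$ be the canonical expectation and the time evolution defined by $H^\E$ alone.

\emph{Condition (C): clustering.}
If $A$ acts in $\Lambda_x(r)$ and $B$ acts outside $\Lambda_x(r')$, with $r'>r$, then
\begin{equation}\label{C}
|\la AB\ra_\E-\la A\ra_\E\la B\ra_\E|\le N^ze^{-(r'-r)/\xi}\|A\|\|B\| .
\end{equation}

This follows from the hypothesis used in Refs.~\cite{BC,KS}.
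It holds in every dimension above a temperature that does not depend on $N$ \cite{Kliesch}.
For $D=1$ it holds at every $\beta$.
Indeed, Corollary I.2 of Ref.~\cite{BergChen} bounds the covariance of operators on two intervals of any open nearest-neighbor chain by a constant times $\|A\|\|B\|e^{-{\rm dist}/\xi}$, uniformly in the length.
Grouping the sites of our ring into blocks according to their distance from $x$ produces such a chain, with $A$ and $B$ at its two ends.

\emph{Condition (R): no revival up to time $T$.}
For each $t$ with $N^{-1}\le|t|\le T$, there are Hermitian operators $a_x$ of the environment, acting in $\Lambda_x(r_0)$ and with $\|a_x\|\le1$, such that
\begin{equation}\label{R}
\frac1N\sum_x\big\la(a^\E_x(t)-a_x)^2\big\ra_\E\ge\kappa\min(t^2,1).
\end{equation}

Thus local autocorrelations need not decay.
They must only stay away from their initial values.
The condition plays the role of Cram\'er's nonlattice condition in probability theory \cite{Feller}, and it is verified in Sec.~\ref{sect-appl}.
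We always take
\begin{equation}\label{Tmax}
T\le c_0L/\ell^{1/D},
\end{equation}
with a small constant $c_0$ fixed in Sec.~\ref{sect-long}.

\subsection{Locality and the effect of the interaction}\label{sect-local}

We use the Lieb--Robinson bound in the following form \cite{LR}.
There is a velocity $v$ such that, for $A$ in $\Lambda_x(r)$, dropping the terms of the Hamiltonian that are not contained in $\Lambda_x(r+s+v|t|)$ changes $A(t)$ by at most $C(1+r)^De^{-cs}\|A\|$.

Call $A$ \emph{quasilocal} at $x$ if $\|A\|\le C$ and if, for every $r$, it is within $Ce^{-cr}$ of an operator in $\Lambda_x(r)$.
Sums, products, and adjoints preserve this property.
By the Lieb--Robinson bound, $A(t)$ is then within $Ce^{-cr}$ of an operator in $\Lambda_x(r+v|t|)$.
Consequently $\int w(s)A(s)ds$ is quasilocal whenever $\int|w(s)|e^{c|s|}ds\le C$.
One such weight is $k_\zeta(s)=\pi^{-1}\ln\coth(\pi|s|/4\zeta)$, for which
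\begin{equation}\label{kernel}
\int k_\zeta(s)e^{i\nu s}ds=\frac{\tanh\zeta\nu}{\nu}.
\end{equation}

The next lemma is of the kind proved in Ref.~\cite{CMTW}.

\medskip\noindent\textbf{Lemma 1.}
\emph{Assume (C). After a change of $z$ and $\xi$, Eq.~(\ref{C}) also holds for the coupled state $\la\cdot\ra$. Moreover, for $B$ outside $\Lambda_0(r)$,}
\begin{equation}\label{far}
|\la B\ra-\la B\ra_\E|\le N^ze^{-r/\xi}\|B\| .
\end{equation}

\emph{Proof.}
We use quantum belief propagation \cite{Hastings}.
For $H_\lambda=H^S+H^\E+\lambda H^I$, taking matrix elements shows that $\partial_\lambda e^{-\beta H_\lambda}=-\{\Phi_\lambda,e^{-\beta H_\lambda}\}$, where
\[
\Phi_\lambda=\int k_{\beta/2}(s)\,e^{isH_\lambda}H^Ie^{-isH_\lambda}ds .
\]
Let $\eta$ be the value at $\lambda=1$ of the solution of $\partial_\lambda\eta_\lambda=-\Phi_\lambda\eta_\lambda$, $\eta_0=1$.
It is quasilocal at $0$, and $\|\eta^{\pm1}\|\le e^{\beta J/2}$.
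We have $\la A\ra=\la\eta^\dagger A\eta\ra_0/\la\eta^\dagger\eta\ra_0$, where $\la\cdot\ra_0$ is the uncoupled canonical state.
That state is a product between $S$ and $\E$, so it obeys Eq.~(\ref{C}).

Let $w=r'-r$, and approximate $\eta$ in the numerator by $\bar\eta$ acting in $\Lambda_0(w/8)$.
The distances from $x$ to this ball lie in an interval of length $w/4$.
Hence some annulus of thickness $w/3$ between $A$ and $B$ has $\bar\eta$ entirely on one side.
If this is the side of $A$, then up to errors $CN^ze^{-cw}\|A\|\|B\|$,
\[
\la AB\ra\simeq\frac{\la\bar\eta^\dagger A\bar\eta\,B\ra_0}{\la\eta^\dagger\eta\ra_0}\simeq\la A\ra\la B\ra_0 .
\]
Setting $A=1$ gives $\la B\ra\simeq\la B\ra_0$, and the two relations imply clustering.
The other case is symmetric.
The choice $x=0$, $A=1$ gives Eq.~(\ref{far}).
\hfill$\square$

\section{Characteristic functions of the energy}\label{sect-char}

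The MC ensemble will be recovered by Fourier inversion from
\begin{equation}
\chi_O(t)=\la Oe^{-it(H-U)}\ra,\qquad\chi(t)=\la e^{-it(H-U)}\ra .
\end{equation}
We show in Sec.~\ref{sect-long} that these functions are negligible unless $t$ is very small, and we evaluate them for small $t$ in Sec.~\ref{sect-short}.

\subsection{An upper bound at intermediate and long times}\label{sect-long}

\noindent\textbf{Proposition 1.}
\emph{Assume (C), (R), and Eq.~(\ref{Tmax}). There is a constant $C_*$ such that, with $t_*=C_*\ell^{(D+1)/2}N^{-1/2}$ and for large $N$, every $O$ acting in $\Lambda_0(r_0)$ satisfies}
\begin{equation}\label{long}
|\chi_O(t)|\le N^{-5}\|O\|\qquad(t_*\le|t|\le T).
\end{equation}

The idea is to insert into $\la e^{-itH}O\ra$ many distant factors that leave it almost unchanged, although each has a mean square smaller than one.
In the derivation we fix $t$, take $\|O\|=1$, and write $W=e^{-itH}$ and $\tau=\min(|t|,1)$.
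Note that $\tau^2\ge1/N$.

\subsubsection{A generator that preserves the canonical state}

Let $a$ be Hermitian and act in $\Lambda_x(r_0)$, with $\|a\|\le1$.
Following Refs.~\cite{CKG,DLL}, define $K$, $Q=K^\dagger K$, and a Hermitian operator $F$ by
\begin{gather}
K_{nn'}=f(\nu)a_{nn'},\qquad f(\nu)=e^{-\nu^2-\beta\nu/4},\\
F_{nn'}=\tfrac i2\tanh(\beta\nu/4)\,Q_{nn'},
\end{gather}
where $\nu=E_n-E_{n'}$. Put
\begin{equation}
\LL(A)=K^\dagger AK-\tfrac12\{Q,A\}+i[F,A].
\end{equation}
The form of $f$ gives $K\rho_\beta^{1/2}=\rho_\beta^{1/2}K^\dagger$, and hence $K\rho_\beta K^\dagger=\rho_\beta^{1/2}Q\rho_\beta^{1/2}$.
The elements of $K\rho_\beta K^\dagger-\frac12\{Q,\rho_\beta\}+i[\rho_\beta,F]$ are therefore
\[
-\tfrac12(\sqrt{p_n}-\sqrt{p_{n'}})^2Q_{nn'}+i(p_n-p_{n'})F_{nn'}=0 .
\]
This means that
\begin{equation}\label{stat}
\la\LL(A)\ra=0\quad\text{for all }A .
\end{equation}

The operator $K$ is an integral of $a(s)$ with a weight of modulus $Ce^{-s^2/4}$.
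The same integral of the local operators $[H,a]$ and $[H,[H,a]]$ gives $[H,K]$ and $[H,[H,K]]$.
By Eq.~(\ref{kernel}), $F=\frac i2\int k_{\beta/4}(s)[H,Q](s)ds$.
So $K$, $Q$, and $F$ are quasilocal at $x$, and their commutators with $H$ are bounded by $C$.

Define $X=-W^\dagger\LL(W)$ and $\delta K=K(t)-K$. Then
\begin{equation}
X=\tfrac12K(t)^\dagger\delta K-\tfrac12\delta K^\dagger K-i[F(t)-F],
\end{equation}
from which
\begin{equation}\label{Xprop}
\|X\|\le C\tau,\qquad X+X^\dagger=\delta K^\dagger\delta K\ge0 .
\end{equation}
For any operator $Y$ one has
\begin{multline*}
\LL(WY)=-WXY+K^\dagger W[Y,K]\\-\tfrac12W[Y,Q]-iW[Y,F].
\end{multline*}
With Eq.~(\ref{stat}) this yields the basic inequality
\begin{equation}\label{basic}
|\la WXY\ra|\le C\big(\|[Y,K]\|+\|[Y,Q]\|+\|[Y,F]\|\big).
\end{equation}

\subsubsection{Sites at which the mean square is reduced}

Let $r=v|t|+b\ell$ and $\epsilon=N^{-p}$, where $p\ge2$ will be chosen last.
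By taking the constant $b$ large, we can approximate $a(t)$, $K$, $Q$, $F$, and $X$ within $\epsilon$ by operators in $\Lambda_x(r)$.
We can also ensure $N^ze^{-r/\xi}\le\epsilon$ in Lemma 1.
The constants in this step do not depend on $p$ or $b$.

Each term of the sum in Eq.~(\ref{R}) is at most $C\tau^2$.
Hence at least $cN$ terms exceed $\kappa\tau^2/2$.
Discard the sites in $\Lambda_0(4r)$, whose number is $o(N)$ by Eq.~(\ref{Tmax}), and call the remaining ones \emph{good}.
At a good site, the Lieb--Robinson bound and Eq.~(\ref{far}) let us pass to the coupled system at a cost $C\epsilon$.
With $a=a_x$ we obtain
\begin{equation}\label{good}
\la(a(t)-a)^2\ra=\int|e^{i\nu t}-1|^2d\mu(\nu)\ge\kappa\tau^2/3,
\end{equation}
where $\mu$ gives the weight $p_{n'}|a_{nn'}|^2$ to the point $E_n-E_{n'}$.

We have $\int\nu^4d\mu\le\|[H,[H,a]]\|^2\le C$, and $|e^{i\nu t}-1|\le\tau|\nu|$ for $|\nu|\ge2$.
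So the frequencies $|\nu|>\Omega\ge2$ contribute at most $C\tau^2/\Omega^2$ to Eq.~(\ref{good}).
Choose the constant $\Omega$ so that this is below $\kappa\tau^2/6$.
Since $f\ge c$ on $[-\Omega,\Omega]$,
\begin{equation}\label{Xlower}
\la X+X^\dagger\ra=\int f^2|e^{i\nu t}-1|^2d\mu\ge c\tau^2 .
\end{equation}

Let $\bar X$ be the approximation of $X$ in $\Lambda_x(r)$, and set $M=1-\gamma\bar X$ with $0<\gamma\le1$.
By Eq.~(\ref{Xprop}),
\[
M^\dagger M\le1-\gamma(X+X^\dagger)+C\gamma^2\tau^2+C\epsilon .
\]
For a small constant $\gamma$ and large $N$, Eqs.~(\ref{Xprop}) and (\ref{Xlower}) give
\begin{equation}\label{M}
\la M^\dagger M\ra\le1-c_1\tau^2,\qquad\|M\|^2\le1+C\tau^2 .
\end{equation}

\subsubsection{Insertion of many factors}

Choose $n_0=\lceil12\ell/(c_1\tau^2)\rceil$ good sites $x_j$ with mutual distances larger than $4r$.
They can be picked one after another if $n_0(8r+1)^D\le cN$.
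The left-hand side is at most a $b$-dependent constant times $\tau^{-2}\ell(|t|^D+\ell^D)$.
The requirement is therefore met for $t_*\le|t|\le1$ if $C_*$ is large, and for $1\le|t|\le T$ if $c_0$ is small.

Let $M_j$ be the operator $M$ at $x_j$, and put $Y_0=O$ and $Y_j=M_jY_{j-1}$.
By Eq.~(\ref{M}), every product of the norms $\|M_j\|$ over a subset of the sites is at most $N^{C_1}$, with $C_1$ independent of $p$.
Since $Y_{j-1}$ acts outside $\Lambda_{x_j}(r)$, Eq.~(\ref{basic}) gives
\[
|\la WY_j\ra-\la WY_{j-1}\ra|\le C\epsilon N^{C_1}.
\]
As $n_0\le N$, it follows that
\begin{equation}
|\chi_O(t)|=|\la WO\ra|\le|\la WY_{n_0}\ra|+C\epsilon N^{C_1+1}.
\end{equation}
The factors of $Y_{n_0}$ have disjoint supports.
We apply the Cauchy--Schwarz inequality, and then split off one factor at a time by Lemma 1:
\begin{align}
|\la WY_{n_0}\ra|^2&\le\la Y_{n_0}^\dagger Y_{n_0}\ra\le\Big\la\prod_jM_j^\dagger M_j\Big\ra\notag\\
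&\le(1-c_1\tau^2)^{n_0}+\epsilon N^{2C_1+1}.
\end{align}
The first term is at most $N^{-12}$.
Taking $p=2C_1+14$ proves Eq.~(\ref{long}).
\hfill$\square$

\subsection{Gaussian approximation}\label{sect-short}

Define $G(t)=e^{-\sigma^2t^2/2}$, $c_O=\la O(H-U)\ra$, and
\begin{equation}
\epsilon_1=\ell^{9D/2+3}N^{-1/2},\qquad\epsilon_2=\ell^{6D+4}N^{-1}.
\end{equation}

\noindent\textbf{Proposition 2.}
\emph{Under the hypotheses of Proposition 1, let $T$ be bounded below by a positive constant. Let $O$ act in $\Lambda_0(r_0)$, with $\la O\ra=0$ and $\|O\|\le2$. Then, for large $N$,}
\begin{gather}
|c_O|\le C\ell^D,\qquad cN\ell^{-D-1}\le\sigma^2\le CN\ell^D,\label{var}\\
\int_{-T}^T|\chi-G|\,dt\le C\epsilon_1/\sigma,\label{I1}\\
\int_{-T}^T|\chi_O+itc_OG|\,dt\le C\epsilon_2/\sigma.\label{I2}
\end{gather}

\emph{Proof.}
For the moment let $O$ act in an arbitrary ball $\Lambda_x(r_0)$, with $\la O\ra=0$ and $\|O\|\le C$, and let $|t|\le1$.
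Absorb $H^S+H^I$ into $h_0$, and put
\[
V_r=\sum_{y\in\Lambda_x(r)}(h_y-\la h_y\ra),\qquad R_r=H-U-V_r .
\]
Take $r=b\ell$, with $b$ so large that each use of Lemma 1 below costs at most $N^{-6}$.
We have $\|V_{r}\|,\|V_{2r}\|,\|[R_r,V_r]\|\le C\ell^D$.
The operator $R_r$ acts far from $O$, so $|c_O-\la OV_r\ra|\le N^{-6}$.
This bounds $c_O$.
Summing over $O=h_x-\la h_x\ra$ gives the upper bound on $\sigma^2$.

The second derivative of $e^{-it(H-U)}e^{itR_r}$ has the norm $\|V_r^2+[R_r,V_r]\|$. Therefore
\[
\chi_O(t)=\la Oe^{-itR_r}\ra-it\la OV_re^{-itR_r}\ra+\mathcal O(t^2\ell^{2D}).
\]
The first term is negligible by clustering.
In the second we replace $R_r$ by $R_{2r}$, factorize by clustering, and replace $\la e^{-itR_{2r}}\ra$ by $\chi(t)$.
Each replacement costs $Ct^2\ell^{2D}$, because $\|e^{-itA}-e^{-itB}\|\le|t|\|A-B\|$ for Hermitian $A,B$.
Thus
\begin{equation}\label{short}
|\chi_O(t)+itc_O\chi(t)|\le C(t^2\ell^{2D}+N^{-6}).
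\end{equation}
Summing over $O=h_x-\la h_x\ra$, we get
\begin{equation}\label{ode}
|\chi'(t)+\sigma^2t\chi(t)|\le C(Nt^2\ell^{2D}+N^{-5}).
\end{equation}

Next, $1-\sigma^2t_*^2/2\le|\chi(t_*)|\le N^{-5}$ by Proposition 1.
Hence $\sigma t_*\ge1$, which completes Eq.~(\ref{var}).
We integrate Eq.~(\ref{ode}), using
$\int_0^ts^2e^{-\sigma^2(t^2-s^2)/2}ds\le t/\sigma^2$ for $t>0$, and insert the result in Eq.~(\ref{short}):
\begin{gather*}
|\chi-G|\le C(\ell^{3D+1}|t|+N^{-5}),\\
|\chi_O+itc_OG|\le C(\ell^{4D+1}t^2+N^{-4}).
\end{gather*}
We use these bounds for $|t|\le t_1=4\sqrt\ell\,t_*$.
This range contributes $C\ell^{4D+3}N^{-1}$ to Eq.~(\ref{I1}) and $C\ell^{11D/2+4}N^{-3/2}$ to Eq.~(\ref{I2}).
For $t_1\le|t|\le T$ we have $G\le N^{-8}$ and Proposition 1 applies, so that range contributes at most $CN^{-4}$.
Since $\sigma\le C\ell^{D/2}N^{1/2}$, both estimates follow.
\hfill$\square$

\section{Difference between the two RDMs}\label{sect-main}

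\subsection{An upper bound for a sharp energy shell}

Let $g(u)=e^{-u^2/2\sigma^2}/\sqrt{2\pi\sigma^2}$.

\medskip\noindent\textbf{Theorem 1.}
\emph{There is a numerical constant $C_0$ with the following property. Assume (C), (R), and Eq.~(\ref{Tmax}), and let $N$ be large. If $|E-U|\le\sigma$ and $T\Delta_\beta\ge C_0$, then the shell is not empty,}
\begin{equation}\label{count}
\left|\frac{d_\Gamma}{Ze^{\beta E}\Delta_\beta\,g(E-U)}-1\right|\le\frac{C_0}{6T\Delta_\beta}+C\epsilon_1,
\end{equation}
\emph{and}
\begin{equation}\label{main}
\Big\|\rho^S-\rho^S_\beta+\frac{E-U}{\sigma^2}\,\partial_\beta\rho^S_\beta\Big\|_1\le\frac{C_0}{T\Delta_\beta}+C\frac{\ell^{6D+4}}N .
\end{equation}

The term with $\partial_\beta\rho^S_\beta$ corrects a mismatch between the energy and the temperature.
By Eq.~(\ref{var}), its norm is at most $C\ell^D|E-U|/\sigma^2$.
It tends to zero throughout $|E-U|\le\sigma$, and it can be absorbed in the last term if $|E-U|\le C$.
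Equation (\ref{count}) is the local limit theorem.
It proves the locally exponential density of states that is assumed in Refs.~\cite{GLTZ,RGE,Wang}.

\emph{Proof.}
Let $O'$ be Hermitian on $S$ with $\|O'\|\le1$, and put $O=O'-\la O'\ra$ and $m=E-U$.
For a function $\phi$, define
\begin{gather*}
P(\phi)=\sum_np_n\phi(E_n-U),\\
P_O(\phi)=\sum_np_n\la n|O|n\ra\phi(E_n-U).
\end{gather*}
Take $\phi(u)=e^{\beta(u-m)}$ on $[m-\Delta,m]$, and $\phi=0$ elsewhere.
Then $\int\phi=\Delta_\beta$, and exactly
\begin{equation}\label{exact}
d_\Gamma=Ze^{\beta E}P(\phi),\qquad\tr[O'(\rho^S-\rho^S_\beta)]=\frac{P_O(\phi)}{P(\phi)} .
\end{equation}

First, we smooth the edges of the shell in the standard way \cite{Feller}.
Let $\theta(u)$ be the probability density proportional to $[\sin(u/4)/u]^4$.
It has a finite first absolute moment and is bounded below on $[-1,1]$.
Its transform $\hat\theta(t)=\int\theta(u)e^{itu}du$ vanishes for $|t|\ge1$.
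Put $\psi(u)=\int\theta(s)\phi(u-s/T)ds$.

In this paragraph $C'$ denotes numerical constants.
By Eq.~(\ref{I1}), $\int_{-T}^T|\chi|\,dt\le3/\sigma$ for large $N$.
The indicator of $[y-1/T,y+1/T]$ is at most $C'\theta(T(u-y))$.
By Fourier inversion, this interval has a $P$ weight of at most $C'/(T\sigma)$.
Any interval of length $w$ therefore has a weight of at most $C'(w+1/T)/\sigma$.
Each set $\{\phi>\lambda\}$, $0<\lambda<1$, is an interval, and it differs from its translate by $s/T$ only within two intervals of length $|s|/T$.
Integrating over $\lambda$ and $s$, we find
\begin{equation}\label{edge}
P(|\phi-\psi|)\le\frac{C'}{T\sigma}\le\frac{C_2}{T}\,g(m).
\end{equation}
Here $C_2\ge1$ is numerical, because $|m|\le\sigma$.
Also $|P_O(\phi-\psi)|\le2P(|\phi-\psi|)$.
We set $C_0=6C_2$.
The hypothesis $T\Delta_\beta\ge C_0$ implies $T\ge\beta$, so Proposition 2 does apply.

Second, we evaluate
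\[
P_O(\psi)=\frac1{2\pi}\int_{-T}^T\hat\psi(t)\chi_O(t)dt,\qquad\hat\psi(t)=\hat\phi(t)\hat\theta(t/T),
\]
and likewise $P(\psi)$.
Since $\int|u-m|\phi\,du\le\Delta_\beta/\beta$, we have for all real $t$
\[
|\hat\psi(t)|\le\Delta_\beta,\qquad|\hat\psi(t)-\Delta_\beta e^{itm}|\le C\Delta_\beta|t| .
\]
Replace $\chi$ and $\chi_O$ by their Gaussian forms, using Eqs.~(\ref{I1}) and (\ref{I2}).
Then replace $\hat\psi$ by $\Delta_\beta e^{itm}$ on the whole real line.
The second replacement costs $C\Delta_\beta/\sigma^2$ and $C\Delta_\beta|c_O|/\sigma^3$, respectively, which Eq.~(\ref{var}) shows to be within the errors of the first.
Hence
\begin{gather*}
P(\psi)=\Delta_\beta g(m)[1+\mathcal O(\epsilon_1)],\\
P_O(\psi)=\Delta_\beta g(m)[mc_O/\sigma^2+\mathcal O(\epsilon_2)].
\end{gather*}

Finally, by Eq.~(\ref{edge}) the same formulas hold for $\phi$, with errors $\delta_1$ and $\delta_2$ in the brackets that satisfy
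\[
|\delta_1|\le\frac{C_2}{T\Delta_\beta}+C\epsilon_1,\qquad|\delta_2|\le\frac{2C_2}{T\Delta_\beta}+C\epsilon_2 .
\]
The first inequality is Eq.~(\ref{count}), and it gives $|\delta_1|\le1/2$.
Therefore
\[
\Big|\frac{P_O(\phi)}{P(\phi)}-\frac{mc_O}{\sigma^2}\Big|\le2|\delta_2|+2|\delta_1|\frac{|c_O|}{\sigma}.
\]
By Eq.~(\ref{var}), $|c_O|/\sigma\le1$ and $\epsilon_1|c_O|/\sigma\le C\epsilon_2$.
The right-hand side is thus at most $C_0/(T\Delta_\beta)+C\epsilon_2$.
Since $c_O=-\tr(O'\partial_\beta\rho^S_\beta)$, the supremum over $O'$ gives Eq.~(\ref{main}).
\hfill$\square$

\subsection{A shell with smooth edges}\label{sect-smooth}

The first term in Eq.~(\ref{main}) comes only from the edges of the shell.
Suppose instead that the levels are weighted by $\exp[-(E_n-E_c)^2/2\Delta^2]$, with $E_c+\beta\Delta^2=U$.
If (C) holds, (R) holds for some fixed $T>0$, and $4\sqrt\ell/T\le\Delta\le\sigma$, then for large $N$
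\begin{equation}\label{smooth}
\|\rho^S-\rho^S_\beta\|_1\le C\ell^{6D+4}/N .
\end{equation}

Indeed, the ratio in Eq.~(\ref{exact}) now has $\hat\phi(t)=e^{-\Delta^2t^2/2}$.
The times $|t|>T$ contribute $\mathcal O(N^{-7})$ to the Fourier integrals.
Equation (\ref{I1}) gives $P(\phi)\ge c/\sigma$.
Equation (\ref{I2}) gives $|P_O(\phi)|\le C\epsilon_2/\sigma$, because $tG\hat\phi$ is odd.

\subsection{Comparison with earlier results}

The bounds of Refs.~\cite{RGE,Wang} are small when $\|H^I\|$ or $w_M$ is small compared with the shell width.
In Theorem 1 the interaction may be far larger than both $\Delta$ and $1/\beta$.
The theorem treats diagonal and off-diagonal elements together, and it involves neither the eigenfunctions nor the level spacings of $S$.
In exchange, the environment must be a lattice that obeys (C) and (R).

Unlike Refs.~\cite{BC,Tasaki,KS,DP}, the theorem concerns one prescribed location in a system that need not be translation invariant.
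The proof covers every observable in $\Lambda_0(r_0)$, so it also applies to a lattice with no added system.
There it improves the rate $N^{-1/2}$ of Ref.~\cite{KS} to $N^{-1}$, up to logarithms, for smooth shells in any dimension and for sharp shells in the chains of Sec.~\ref{sect-chain}.
This is the order predicted by the classical ensemble expansion \cite{LPV}.
Reference \cite{KS} admits much narrower shells for spatial averages.
For a prescribed subsystem, Sec.~\ref{sect-sharp} shows that a width of order $1/T$ is needed in general.

\section{Gibbs states at finite coupling}\label{sect-appl}

\subsection{A necessary and sufficient condition}\label{sect-criterion}

Let all $h_x$ be translates of one fixed operator, and let $\alpha_t$ be the resulting dynamics on the infinite lattice.
We call the environment \emph{periodic} if $\alpha_{t_0}$ is the identity for some $t_0>0$.

\medskip\noindent\textbf{Theorem 2.}
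\emph{Let a translation-invariant environment satisfy (C), which is automatic for $D=1$.}

\emph{(a) If it is not periodic, then for every $H^S$, $H^I$, and $\Delta>0$,}
\begin{equation}
\lim_{N\to\infty}\ \sup_{|E-U|\le\sigma}\|\rho^S-\rho^S_\beta\|_1=0 .
\end{equation}

\emph{(b) If it is periodic, let $\omega_0=2\pi/t_0$, and let $S$ be an uncoupled qubit with gap $\omega_0/4$. For large $N$ and every $\Delta>0$, there is an $E$ with $|E-U|\le\omega_0$ for which either the shell is empty or}
\begin{equation}\label{fail}
\|\rho^S-\rho^S_\beta\|_1=\tanh(\beta\omega_0/8).
\end{equation}

It was noted in Ref.~\cite{RGE} that identical free spins spoil the smooth counting of levels.
Part (a) shows that exact periodicity is the only obstruction.
In particular, chaos is not required.

\emph{Proof of (a).}
We claim that, if $\alpha_t\ne{\rm id}$ for all $0<t\le T$, then (R) holds for this $T$, some $\kappa>0$, and all large $N$.
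Suppose not.
By translation invariance there are then sizes $N_j\to\infty$ and times $t_j\to t\in[-T,T]$ along which
\[
\la(a^\E(t_j)-a)^2\ra_\E/\min(t_j^2,1)\to0
\]
for every Hermitian $a$ on site $0$.
Along a subsequence, the canonical states converge on local operators to a Kubo--Martin--Schwinger state $\omega$ of $\alpha$.
Such a state of the spin algebra is faithful, that is, $\omega(A^\dagger A)=0$ implies $A=0$ (Ref.~\cite{BR}, Secs.~5.3.1 and 6.2.2).

If $t\ne0$, we conclude that $\alpha_t(a)=a$.
The translates of these operators generate the algebra, so $\alpha_t={\rm id}$.
If $t=0$, we use $\|a^\E(t_j)-a-it_j[H^\E,a]\|\le Ct_j^2$ to conclude that $[H^\E,a]=0$, so that $\alpha_s={\rm id}$ for all $s$.
Both cases contradict the assumption, which proves the claim.

For a nonperiodic environment, Theorem 1 now bounds the upper limit in (a) by $C_0/(T\Delta_\beta)$ for every large $T$.
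Since $C_0$ does not depend on $\kappa$, we may let $T\to\infty$.

\emph{Proof of (b).}
Let $W=e^{-it_0H^\E}$.
By the Lieb--Robinson bound, $\|[W,u]\|\le Ce^{-cL}$ for every single-site unitary $u$.
Averaging $uWu^\dagger$ over $u$, site after site, shows that $W$ is within $CNe^{-cL}$ of a multiple of the identity.
So the spectrum of $H^\E$ lies within $o(1)$ of a progression of spacing $\omega_0$.

Let $d^\E(E)$ count the levels of $H^\E$ in $[E-\Delta,E]$.
This function changes only near two points per period.
Each period therefore contains an interval of length $\omega_0/2-o(1)$ on which it is constant.
We can thus choose $E$ with $|E-U|\le\omega_0$ and $d^\E(E)=d^\E(E-\omega_0/4)$.
The two populations of $\rho^S$ are then equal, whereas those of $\rho^S_\beta$ have the ratio $e^{-\beta\omega_0/4}$.
This gives Eq.~(\ref{fail}).
\hfill$\square$

The times with $\alpha_t={\rm id}$ form a closed subgroup of $\mathbb R$.
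By the claim above, (R) therefore holds for some $T>0$ unless the dynamics is trivial.
So Eq.~(\ref{smooth}) applies to every nontrivial translation-invariant environment that obeys (C).

\subsection{Chains with a continuous spectral component}\label{sect-chain}

Consider a translation-invariant chain with infinite-volume canonical state $\omega$.
The spectral measure $\mu$ of a local observable $a$ is defined by $\omega(a\,\alpha_t(a))=\int e^{i\nu t}d\mu(\nu)$.

\medskip\noindent\textbf{Theorem 3.}
\emph{Suppose that $\mu$ has a nonzero absolutely continuous part for one local Hermitian $a$. Then for every $H^S$ and $H^I$, for $|E-U|\le1$, $\Delta\ge C\ell/N$, and large $N$,}
\begin{equation}\label{chain}
\|\rho^S-\rho^S_\beta\|_1\le\frac CN\Big[\frac{\ln N}{\Delta_\beta}+(\ln N)^{10}\Big].
\end{equation}

\emph{Proof.}
Normalize $a$ and enlarge $r_0$ if necessary. We have
\[
\omega\big((\alpha_t(a)-a)^2\big)\ge2\int(1-\cos\nu t)\,d\mu_{\rm ac}(\nu).
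\]
The right-hand side is continuous, positive for $t\ne0$, and at least $ct^2$ near zero.
By the Riemann--Lebesgue lemma it has a positive limit at infinity.
It is thus at least $2\kappa\min(t^2,1)$ for all $t$, with some $\kappa>0$.

It remains to pass to the finite ring.
Let $B$ act in $\Lambda_0(L/4)$ and let $L'\ge L$.
The rings of lengths $L'$ and $L'+1$ both arise from one open chain, cut opposite to the origin, by adding terms near the cut; the extra site takes the role of $S$.
By Eq.~(\ref{far}), their expectations of $B$ differ by at most $Ce^{-cL'}\|B\|$.
Summing over $L'$ gives $|\la B\ra_\E-\omega(B)|\le Ce^{-cL}\|B\|$.
Together with the Lieb--Robinson bound, this proves (R) for $|t|\le L/(8v)$.
Theorem 1 with $T=c_0N/\ell$ gives Eq.~(\ref{chain}).
\hfill$\square$

The hypothesis holds at every temperature for the XX chain with $a=\sigma^z_0$.
There, apart from a possible atom at zero, $\mu$ is the distribution of $\varepsilon_{k'}-\varepsilon_k$ under a weight proportional to $n_k(1-n_{k'})\,dk\,dk'$, with $\varepsilon_k\propto\cos k$ and $n_k$ the Fermi function \cite{Niem}.
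The system and its coupling remain arbitrary, so the total Hamiltonian need not be solvable.
For chaotic chains, the hypothesis is a weak form of the smoothness of the spectral function that ETH postulates.

\subsection{An example that attains the bound}\label{sect-sharp}

Let the environment consist of free qubits, whose gaps take each of the values $j/M$, $j=1,\dots,M$, equally often ($M\ge2$).
Condition (C) is trivial.
With the spin flips as $a_x$, the left-hand side of Eq.~(\ref{R}) is
\[
\frac2M\sum_{j=1}^M\big[1-\cos(jt/M)\big].
\]
For $|t|\le2\pi$, the terms $j\le M/2$ and the inequality $1-\cos y\ge2y^2/\pi^2$, valid for $|y|\le\pi$, bound this below by a numerical multiple of $t^2$.
For $2\pi\le|t|\le\pi M$, the average of the cosines is at most $1/|M\sin(t/2M)|\le1/2$.
So (R) holds with $T=\pi M$ and a numerical $\kappa$.

The spectrum lies in $\mathbb Z/M$.
The counting argument of Theorem 2(b), with $\omega_0=1/M$, gives a shell with $|E-U|\le1/M$ for which
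\begin{equation}
\|\rho^S-\rho^S_\beta\|_1=\tanh(\pi\beta/8T).
\end{equation}
In the range of Theorem 1 this shell is not empty.
For $\Delta\ge1/\beta$, the first term of Eq.~(\ref{main}) is therefore attained up to a numerical factor.
For $\Delta<1/(4M)$, every nonempty shell gives a pure $\rho^S$, so the restriction on $T\Delta_\beta$ is also needed.
Taking $D=1$ and $M$ of order $N/\ell$ shows that the power $N^{-1}$ cannot be improved under (C) and (R).

\subsection{Renormalized Gibbs state}

We now return to the state proposed in Ref.~\cite{Wang}, taking the thermal average of the interaction as the renormalization:
\[
O^S=\la H^I\ra_\E,\quad\ww H^S=H^S+O^S,\quad\ww H^I=H^I-O^S .
\]
Let $\ww\rho^S_G=e^{-\beta\ww H^S}/\tr e^{-\beta\ww H^S}$ and $y=\beta\|\ww H^I\|$.
For each environment of Theorem 2(a) and each $\Delta>0$,
\begin{equation}\label{reno}
\limsup_{N\to\infty}\ \sup_{|E-U|\le\sigma}\|\rho^S-\ww\rho^S_G\|_1\le2(e^y-1-y).
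\end{equation}

To derive this, expand $e^{-\beta H}$ in the usual Dyson series in $\ww H^I$, and let $Z_0=\tr e^{-\beta(\ww H^S+H^\E)}$.
By H\"older's inequality, the term of order $j$ has a trace norm of at most $Z_0y^j/j!$.
The partial trace of the first-order term vanishes, because $\la\ww H^I\ra_\E=0$.
Hence $(Z/Z_0)\rho^S_\beta=\ww\rho^S_G+A$ with $\|A\|_1\le e^y-1-y$.
Taking the trace gives $|Z/Z_0-1|\le\|A\|_1$, and so $\|\rho^S_\beta-\ww\rho^S_G\|_1\le2\|A\|_1$.
Theorem 2(a) then yields Eq.~(\ref{reno}).

The error is quadratic in the coupling and does not depend on $\Delta$.
The second-order correction to the mean-force state is in general nonzero \cite{TMCA}.
At finite coupling, the limit of $\rho^S$ is therefore described by $\rho^S_\beta$, and $\ww\rho^S_G$ is its first-order approximation.

\section{RDM of a typical pure state}\label{sect-typ}

Let $\rho^S_{\rm ty}$ be the RDM of a uniformly random unit vector in the shell.
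The mean of $\|\rho^S_{\rm ty}-\rho^S\|_1$ is at most $d_S/\sqrt{d_\Gamma}$ \cite{PSW}.
For a narrow shell, one must still know that $d_\Gamma$ is large.
Equation (\ref{count}) provides this:
\begin{equation}
\ln d_\Gamma\ge s_\beta-\beta\sigma-C\ell ,
\end{equation}
where $s_\beta=\ln Z+\beta U$ is the canonical entropy and $\sigma=o(N)$.
When the entropy per site is bounded away from zero, Eqs.~(\ref{main}) and (\ref{chain}) thus hold on average for $\rho^S_{\rm ty}$, with an added error that is exponentially small in $N$.

\section{Conclusions and discussions}\label{sect-concl}

For lattice environments with a finite correlation length, we have bounded the distance between the MC RDM of a small system and the mean-force Gibbs state at arbitrary coupling.
The shell width has to be compared with the inverse of the time over which the environment does not revive, and not with the strength of the interaction.
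For translation-invariant environments, convergence holds for all small systems exactly when the dynamics is not periodic.
The error is $N^{-1}$ up to logarithms for smooth shells, and also for sharp shells in chains with an absolutely continuous spectral component.

Some questions remain open.
The proof needs disjoint light cones, which restricts $T$ by Eq.~(\ref{Tmax}).
For sharp shells it therefore gives at best $N^{-1/D}$, up to logarithms, although chaotic environments may do better when $D\ge2$.
We have not verified the hypothesis of Theorem 3 for a nonintegrable chain; Theorem 2 and Eq.~(\ref{smooth}) do not need it.
The powers of $\ln N$ have not been optimized.
Finally, all statements concern equilibrium ensembles and typical states, and they do not imply that a given initial state relaxes.

\end{document}
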